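\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\dd{\mathrm{d}}
\def\pd{\partial}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\zz{\mathfrak{z}}
\def\Ric{\mathrm{Ric}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Local classification of metrics admitting\\ a principal Killing-Yano tensor with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, locally and in every dimension $D\ge4$, all Riemannian
metrics that carry a principal Killing-Yano tensor with respect to a
connection with skew-symmetric torsion $T$. This is the hidden symmetry
of several charged rotating black holes of supergravity, and our result
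completes a classification begun by Houri, Kubiz\v{n}\'ak, Warnick and
Yasui. The metrics are assembled from blocks of four explicit types. Two
types are governed by non-abelian Lie algebras, the Heisenberg algebra
and the affine algebra of the line. We deduce two uniqueness theorems.
In even dimensions $D\ge6$, if $\dd T$ is invariant under the torus that
stabilizes the principal tensor, the metric is of the off-shell charged
Kerr-NUT form or lies in one exceptional family. In all dimensions
$D\ge6$, the only Einstein metrics are the Kerr-NUT-(A)dS metrics and the
orthotoric K\"ahler-Einstein metrics. The proofs rest on a reduction to
commuting frames.
\end{abstract}

\section{Introduction}

The hidden symmetries of the \emph{Kerr-NUT-(A)dS} metrics~\cite{CLP} come
from a \emph{principal tensor}, a closed conformal Killing-Yano $2$-form
$h$ with functionally independent eigenvalues. A central theorem of the
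subject states that, in Euclidean signature, no other metric has
one~\cite{HOY,KFK}; see~\cite{FKK} for a review. Several black holes with
matter fields retain a weaker structure, in which the equation for $h$
holds for a metric connection whose torsion is a $3$-form. Examples are
the black holes of five-dimensional minimal gauged
supergravity~\cite{KKY}, and the Kerr-Sen black hole with its
higher-dimensional relatives~\cite{Chow,HKWY10}. The Wahlquist perfect
fluids have the same property~\cite{HHRY}.

In this work we find all metrics with this weaker structure.

\paragraph{The classification problem: background and earlier work.}
The problem was taken up by Houri, Kubiz\v{n}\'ak, Warnick and
Yasui~\cite{HKWY12}, whose paper is the closest to ours. They computed the
commutators of the canonical frame of $h$, reduced the problem to a
non-linear system of partial differential equations, and found several
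families of solutions. To our knowledge the general solution has remained
unknown. A uniqueness theorem under the field equations of
five-dimensional supergravity was given in~\cite{AA}. The obstacle in
general is that the torsion-free proofs build coordinates out of Killing
vectors generated by $h$, and with torsion these need not exist.

\paragraph{Approach.}
We borrow the notion of totally zero weight from Matejov and Khavkine~\cite{MK}, who study the
curvature of the torsion-free geometries. They regard $h$ as given and its
integrability condition as a linear system for the curvature. They split
this system by weights under the torus $U(1)^n$ that stabilizes $h$, find
that only the \emph{totally zero weight} part survives, and integrate the
remaining Bianchi identity exactly. We also use a weight basis for this torus.
The torsion components that involve three different eigenspaces of $h$ vanish, and
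what remains says that the suitably rescaled eigenspaces commute with each
other. To integrate this condition without Killing vectors, we straighten
the frame on a single level set of the eigenvalues. The non-linear system
then becomes a functional equation with separated variables.

\paragraph{Summary of results.}
We work locally, with smooth metrics of Euclidean signature.
Theorem~\ref{th:frame} reduces the problem to commuting frames. In
substance this is the reduction of~\cite{HKWY12}, and we prove it in the
form we need. Our main result, Theorem~\ref{th:main}, lists all solutions
in every dimension $D\ge4$. It assumes no isometries, no field equations
and no condition on the torsion. We then impose conditions suggested by
field equations. Theorem~\ref{th:flux} finds the solutions in even
dimensions $D\ge6$ for which $\dd T$ has totally zero weight, which
includes the case of closed torsion. Theorem~\ref{th:einstein} finds all
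Einstein solutions with $D\ge6$.

\paragraph{Summary of contents.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:weights} carries
out the weight decomposition, and Section~\ref{sec:integration} integrates
the result. Sections~\ref{sec:flux} and~\ref{sec:einstein} contain the two
uniqueness theorems. Section~\ref{sec:discussion} discusses what is left
open.

\section{Preliminaries}\label{sec:prelim}

Let $g$ be a Riemannian metric in dimension $D=2n+\eps$, where $n\ge2$ and
$\eps\in\{0,1\}$. A $3$-form $T$ defines a metric connection by
$g(\nabla^T_XY,Z)=g(\nabla_XY,Z)+\tfrac12T(X,Y,Z)$.

\begin{definition}
A $2$-form $h$ is a \emph{principal tensor with torsion} $T$ if
\begin{equation}\label{eq:pky}
 (\nabla^T_Xh)(Y,Z)=g(X,Y)\,g(\xi,Z)-g(X,Z)\,g(\xi,Y)
\end{equation}
for some vector field $\xi$, and if
$h=\sum_{\mu=1}^nx_\mu\,e^\mu\wedge\hat e^\mu$ in an orthonormal coframe,
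with $x_\mu$ positive, pairwise distinct and
$\dd x_1\wedge\dots\wedge\dd x_n\ne0$.
\end{definition}

The plane spanned by $e_\mu,\hat e_\mu$ is the \emph{block} $\mu$. In odd
dimensions the kernel of $h$ is the block $0$, spanned by a unit vector
$\hat e_0$. The set of all blocks is denoted by $I$. Greek indices run over
$1,\dots,n$ unless they are said to lie in $I$, and there is no summation
convention. We put
\[
 y_\mu=x_\mu^2,\qquad U_\mu=\prod_{\nu\ne\mu}(y_\nu-y_\mu),\qquad
 u_\mu=|U_\mu|^{1/2},\qquad s_\mu=\operatorname{sgn}U_\mu,
\]
together with $x_0=y_0=0$ and $u_0=x_1\cdots x_n$. Then
\begin{equation}\label{eq:du}
 \pd_{x_\nu}\log u_\mu=\frac{x_\nu}{y_\nu-y_\mu}\qquad(\mu\in I,\ \nu\ne\mu).
\end{equation}
The \emph{off-shell Kerr-NUT-(A)dS metric} has the inverse
\begin{equation}\label{eq:inverse}
 g^{-1}=\sum_\mu\frac1{U_\mu}\Big(X_\mu\,\pd_{x_\mu}^2+\frac{V_\mu^2}{X_\mu}\Big)
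 +\eps\,\frac{\pd_{\psi_0}^2}{u_0^2},
\end{equation}
where squares of vectors are tensor squares, $X_\mu=X_\mu(x_\mu)$ has the
sign of $U_\mu$, and
\begin{equation}\label{eq:KN}
 V_\mu=\sum_{j=0}^{n-1}(-y_\mu)^{n-1-j}\pd_{\phi_j}
 +\eps\,\frac{\mathsf c}{y_\mu}\,\pd_{\psi_0}.
\end{equation}
The constant $\mathsf c$ is allowed to vanish.

We need some classical facts about interpolation. Write
$\pd_\mu=\pd/\pd y_\mu$. For scalar or vector valued functions $G_\mu$ with
$\pd_\nu G_\mu=0$ whenever $\nu\ne\mu$, set
\[
 L_\mu(z)=\frac1{U_\mu}\prod_{\nu\ne\mu}(y_\nu-z),\qquad
 P_G(z)=\sum_\mu L_\mu(z)G_\mu,\qquad [G]=\sum_\mu\frac{G_\mu}{U_\mu}.
\]
Thus $P_G(y_\mu)=G_\mu$, and $[G]$ is the coefficient of $(-z)^{n-1}$ in
$P_G$. For $\nu\ne\mu$ one has
$\pd_zL_\nu(y_\mu)=U_\mu/\big((y_\mu-y_\nu)U_\nu\big)$.

\begin{lemma}\label{lem:interp}
With this notation,
\begin{gather}
 \pd_\mu P_G(z)=L_\mu(z)\,U_\mu\pd_\mu[G],\qquad
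 U_\mu\pd_\mu[G]=\pd_\mu G_\mu-\pd_zP_G(y_\mu),\label{eq:interp}\\
 \pd_\mu\pd_\nu\big((y_\mu-y_\nu)[G]\big)=0\qquad(\mu\ne\nu).\label{eq:EPD}
\end{gather}
\end{lemma}
\begin{proof}
Differentiating $P_G(y_\nu)=G_\nu$ shows that the polynomial $\pd_\mu P_G$
vanishes at $y_\nu$ for $\nu\ne\mu$ and equals
$\pd_\mu G_\mu-\pd_zP_G(y_\mu)$ at $y_\mu$. It is therefore this multiple of
$L_\mu$, and comparing leading coefficients gives~\eqref{eq:interp}. By the
recursion for divided differences, $(y_\mu-y_\nu)[G]$ is the sum of a term
independent of $y_\mu$ and a term independent of $y_\nu$.
\end{proof}

\section{The stabilizer torus and the constraints on the torsion}\label{sec:weights}

\subsection{Weight decomposition of the defining equation}

The torus $U(1)^n$ rotates the blocks independently and fixes $g$ and $h$.
Its weight vectors are
\[
 m_{\pm\mu}=\tfrac1{\sqrt2}(e_\mu\mp\ii\hat e_\mu),\qquad m_0=\hat e_0 .
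\]
We label them by $a,b,c$ and put $x_{-\mu}=-x_\mu$, $u_{-\mu}=u_\mu$. Then
$g(m_a,m_b)=\delta_{a,-b}$ and $h(m_a,m_b)=\ii x_a\delta_{a,-b}$. As
in~\cite{MK}, a tensor has \emph{totally zero weight} if the torus fixes it.
Let $C_{abc}=g([m_a,m_b],m_c)$. The Koszul formula gives
\begin{equation}\label{eq:koszul}
 \Gamma_{abc}\equiv g(\nabla^T_{m_a}m_b,m_c)
 =\tfrac12\big(C_{abc}-C_{bca}+C_{cab}+T_{abc}\big),
\end{equation}
and, with $\xi_c=g(\xi,m_c)$, equation~\eqref{eq:pky} reads
\begin{equation}\label{eq:components}
 \ii\,m_a(x_b)\,\delta_{b,-c}+\ii(x_b+x_c)\Gamma_{abc}
 =\delta_{a,-b}\,\xi_c-\delta_{a,-c}\,\xi_b .
\end{equation}
The components with $c=-b\ne0$ say that $m_a(x_b)=0$ for $a\ne\pm b$ and
that $m_b(x_b)=\ii\xi_b$. After a rotation of each block, they are
equivalent to
\begin{equation}\label{eq:gauge}
 \dd x_\mu=q_\mu e^\mu\quad(q_\mu>0),\qquad \xi=\sum_{\nu\in I}q_\nu\hat e_\nu .
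\end{equation}
This fixes the frame up to the sign of $\hat e_0$.

\begin{lemma}\label{lem:weights}
Given~\eqref{eq:gauge}, equation~\eqref{eq:pky} is equivalent to the
following conditions, in which $b$ and $c$ lie in different blocks:
\begin{itemize}
\item[(a)] $C_{abc}=-T_{abc}$ when $a$ lies in a third block;
\item[(b)] $C_{cbb}=0$ for $b\ne0$;
\item[(c)] $C_{c,b,-b}+C_{c,-b,b}=-2m_c\log u_b$;
\item[(d)] $g([e_\mu,\hat e_\mu],Z)+T(e_\mu,\hat e_\mu,Z)
 =\dfrac{2x_\mu}{y_\mu-y_\nu}\,g(\xi,Z)$ for $Z$ in a block $\nu\in I\setminus\{\mu\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $b,c$ in different blocks we have $x_b+x_c\ne0$. So the remaining
components of~\eqref{eq:components} say that $\Gamma_{abc}=0$ for three
different blocks, that $\Gamma_{bbc}=0$ for $b\ne0$, and that
$\Gamma_{-b,b,c}=-\ii\xi_c/(x_b+x_c)$. By~\eqref{eq:koszul} and
$C_{abc}=\Gamma_{abc}-\Gamma_{bac}-T_{abc}$, the first two statements are
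equivalent to (a) and (b). In the third,
\[
 2\Gamma_{-b,b,c}=(C_{c,b,-b}+C_{c,-b,b})+(C_{-b,b,c}+T_{-b,b,c}).
\]
Its even part under $b\mapsto-b$ is (c), by~\eqref{eq:du}. Its odd part is
(d), because $[m_{-\mu},m_\mu]=-\ii[e_\mu,\hat e_\mu]$.
\end{proof}

\subsection{Integrability conditions and commuting frames}

\begin{definition}
A \emph{commuting frame} for the functions $x_\mu$ is a frame $E_\mu$,
$Y_\nu$ $(\nu\in I)$ in which any two fields with different indices
commute, and for which $Y_\nu x_\mu=0$ and
$E_\nu x_\mu=r_\mu\delta_{\mu\nu}$ with $r_\mu>0$.
\end{definition}

In a commuting frame, $r_\mu$ is annihilated by the frame fields of every
other index. Since $[E_\mu,Y_\mu]$ annihilates $x_\nu$ for $\nu\ne\mu$, we
can write
\begin{equation}\label{eq:bracket}
 [E_\mu,Y_\mu]=K_\mu E_\mu+\sum_{\nu\in I}M_{\mu\nu}Y_\nu,\qquad
 K_\mu=-Y_\mu\log r_\mu .
\end{equation}
This bracket commutes with $E_\rho$ and $Y_\rho$ for $\rho\ne\mu$. Hence,
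for $\rho\ne\mu$ and all $\nu\in I$,
\begin{equation}\label{eq:jacobi}
 E_\rho M_{\mu\nu}=-M_{\mu\rho}M_{\rho\nu},\quad
 Y_\rho M_{\mu\nu}=0,\quad E_\rho K_\mu=Y_\rho K_\mu=0,\quad
 M_{\mu\rho}K_\rho=0 .
\end{equation}
Likewise $Y_0$ annihilates all $K_\mu$ and $M_{\mu\nu}$. That the
Kerr-NUT-(A)dS frame has this commutation property after a rescaling is
noted, for instance, in~\cite{MT}.

\begin{theorem}[Reduction to commuting frames]\label{th:frame}
If $h$ is a principal tensor with torsion, then $E_\mu=u_\mu e_\mu$ and
$Y_\nu=u_\nu\hat e_\nu$ form a commuting frame. Conversely, every commuting
frame for positive, pairwise distinct functions $x_\mu$ arises in this way.
Up to permutations, the only non-zero frame components of the torsion are
\begin{equation}\label{eq:torsion}
 t_{\mu\nu}\equiv T(E_\mu,Y_\mu,Y_\nu)=u_\nu^2(\bar M_{\mu\nu}-M_{\mu\nu}),\qquad
 \bar M_{\mu\nu}\equiv\frac{2x_\mu r_\nu}{y_\mu-y_\nu}\,\frac{u_\mu^2}{u_\nu^2},
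\end{equation}
where $\nu\in I\setminus\{\mu\}$ and $r_\nu=u_\nu q_\nu$. In odd dimensions
the function $q_0$ is arbitrary.
\end{theorem}
\begin{proof}
We first impose $\dd(\dd x_\mu)=0$. Let $b=\pm\mu$ and let $c$ lie in another
block. Applying $[m_c,m_b]$ to $x_\mu$ and using (b), we get
$C_{c,b,-b}=m_c\log q_\mu$ for both signs of $b$. Then (c) gives
\begin{equation}\label{eq:scale}
 C_{c,b,-b}=-m_c\log u_b ,
\end{equation}
which for $b=0$ is (c) itself. By (b) and~\eqref{eq:scale}, the bracket
$[u_bm_b,u_cm_c]$ has no component in the blocks of $b$ and $c$. By (a), its
other components are given by the torsion.

If $Z,Z'$ are sections of two different blocks, neither of them $\mu$, then
$[Z,Z']x_\mu=0$, and so $T(Z,Z',e_\mu)=0$ by (a). The only remaining
components of $T$ with three different blocks are therefore
$\tau_{\mu\nu\rho}=T(\hat e_\mu,\hat e_\nu,\hat e_\rho)$, with indices in $I$.
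For different indices we have found
\[
 [E_\mu,E_\nu]=[E_\mu,Y_\nu]=0,\qquad
 [Y_\mu,Y_\nu]=-\sum_{\rho\in I}\frac{u_\mu u_\nu}{u_\rho}\,\tau_{\mu\nu\rho}Y_\rho ,
\]
and the expansion~\eqref{eq:bracket} holds as before.

Suppose that $\tau_{\mu\nu\rho}\ne0$ on an open set, with the indices named so
that $\mu\ne0$. The $Y_\nu$ and $Y_\rho$ components of the Jacobi identity
$[E_\mu,[Y_\nu,Y_\rho]]=0$ give $M_{\mu\nu}=M_{\mu\rho}=0$ on this set. The
$Y_\rho$ component of $[E_\mu,[Y_\mu,Y_\nu]]=[[E_\mu,Y_\mu],Y_\nu]$ then
becomes
\[
 E_\mu(u_\mu\tau_{\mu\nu\rho})
 +u_\mu\tau_{\mu\nu\rho}\,E_\mu\log\frac{u_\nu}{u_\rho}
 =\sum_{\sigma\in I}M_{\mu\sigma}u_\sigma\tau_{\sigma\nu\rho}.
\]
The same equation holds with $\nu$ and $\rho$ exchanged. Adding the two, we
get $E_\mu\log(u_\nu/u_\rho)=0$. This contradicts~\eqref{eq:du}, because
$y_\nu\ne y_\rho$. Hence $\tau=0$ and the frame is commuting. Since
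$g([e_\mu,\hat e_\mu],e_\nu)=0$ for $\nu\ne\mu$, condition (d) now amounts to
$T(e_\mu,\hat e_\mu,e_\nu)=0$ together with~\eqref{eq:torsion}.

Conversely, given a commuting frame, declare $E_\mu/u_\mu$, $Y_\nu/u_\nu$ to
be orthonormal. Define $\xi$ by~\eqref{eq:gauge} and $T$
by~\eqref{eq:torsion}. For different blocks,
\begin{equation}\label{eq:mm}
 [m_c,m_b]=(m_b\log u_c)\,m_c-(m_c\log u_b)\,m_b ,
\end{equation}
so (a), (b) and (c) hold, while (d) holds by the definition of $T$.
\end{proof}

\section{Integration of the commutation relations}\label{sec:integration}

\subsection{Adapted charts}

\begin{lemma}\label{lem:chart}
Given a commuting frame, every point $p$ has a box-shaped chart
$(x_\mu,\psi_\nu)$, $\nu\in I$, with $p=(x^\circ,0)$, in which
\[
 E_\mu=r_\mu\pd_{x_\mu},\qquad Y_\mu=\sum_{\nu\in I}f_{\mu\nu}\pd_{\psi_\nu},
 \qquad Y_0=\pd_{\psi_0}.
\]
The functions $r_\mu$, $f_{\mu\nu}$ depend only on $(x_\mu,\psi_\mu)$, and
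$f_{\mu\nu}=\delta_{\mu\nu}$ at $x_\mu=x_\mu^\circ$. If a prime denotes the
derivative of such functions with respect to their own $\psi_\mu$, then
\begin{equation}\label{eq:functional}
 f_{\mu\nu}\,r_\nu'=0,\qquad f_{\mu\nu}\,Y_\nu'=f_{\nu\mu}\,Y_\mu'\qquad(\mu\ne\nu).
\end{equation}
\end{lemma}
\begin{proof}
The fields $Y_\nu$ commute and are tangent to the level set $x=x^\circ$.
Choose coordinates on it with $Y_\nu=\pd_{\psi_\nu}$. The fields
$E_\mu/r_\mu$ also commute, so we can extend the $\psi_\nu$ to be constant
along them. Then $E_\mu/r_\mu=\pd_{x_\mu}$. Because $\pd_{x_\nu}$ commutes
with $Y_\mu$ and annihilates $r_\mu$ for $\nu\ne\mu$, the quantities $Y_\mu$
and $r_\mu$ depend on $x$ only through $x_\mu$. For the same reason
$Y_0=\pd_{\psi_0}$.

In particular $Y_\nu=\pd_{\psi_\nu}$ on the whole hypersurface
$x_\nu=x_\nu^\circ$. Restricting $[Y_\nu,Y_\mu]=0$ and $Y_\nu r_\mu=0$ to it
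shows that $Y_\mu$ and $r_\mu$ are independent of $\psi_\nu$ there. As they
do not depend on $x_\nu$, this holds everywhere. They are also independent of
$\psi_0$. Now~\eqref{eq:functional} expresses $Y_\mu r_\nu=0$ and
$[Y_\mu,Y_\nu]=0$.
\end{proof}

We call such a chart \emph{adapted}. An index $\mu$ is \emph{toric} if
$r_\mu'$ and $Y_\mu'$ vanish identically on the box, and \emph{active}
otherwise. The index $0$ counts as toric. Let $\zz$ be the space of constant
linear combinations of the fields $\pd_{\psi_\nu}$ with $\nu$ toric. For
$\mu\ne\nu$ we write $\mu\to\nu$ if $f_{\mu\nu}\not\equiv0$.

\begin{lemma}\label{lem:graph}
If $\mu\to\nu$ and $\nu$ is active, then $\mu$ is active, $\nu\to\mu$, and
$r_\mu'=r_\nu'=0$. Thus the arrows define an undirected graph on the active
indices.

Let $S$ be a \emph{cluster}, by which we mean a connected component of this
graph with at least two elements. Then there are a constant vector
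$w=\sum_{\nu\in I}w_\nu\pd_{\psi_\nu}\ne0$, constants $k_\mu$ and
$B_{\mu\nu}=B_{\nu\mu}$, and functions
$\varphi_\mu=\beta_\mu(x_\mu)e^{k_\mu\psi_\mu}\not\equiv0$ such that
\begin{equation}\label{eq:cluster}
 Y_\mu'=\varphi_\mu w,\qquad f_{\mu\nu}=B_{\mu\nu}\varphi_\mu,\qquad
 k_\mu B_{\mu\nu}=w_\nu\qquad(\mu,\nu\in S,\ \mu\ne\nu).
\end{equation}
Moreover, $w_\nu=0$ for every active $\nu\notin S$.
\end{lemma}
\begin{proof}
In each product in~\eqref{eq:functional} the two factors depend on disjoint
sets of variables. So $\mu\to\nu$ forces $r_\nu'=0$. If $\nu$ is active, then
$Y_\nu'\not\equiv0$, and the second equation gives $f_{\nu\mu}\not\equiv0$
and $Y_\mu'\not\equiv0$. This proves the first statement.

For an edge $\{\mu,\nu\}$, fix $(x_\nu,\psi_\nu)$ with $f_{\nu\mu}\ne0$
in~\eqref{eq:functional}. We get $Y_\mu'=f_{\mu\nu}w^{\mu\nu}$ with a constant
vector $w^{\mu\nu}\ne0$. Substituting back gives
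$Y_\nu'=f_{\nu\mu}w^{\mu\nu}$. So the values of $Y_\mu'$ span a line, which is
the same for adjacent indices and hence for all of $S$. Let $w$ span it and
write $Y_\mu'=\varphi_\mu w$. Define $B_{\mu\nu}$ by $w=B_{\mu\nu}w^{\mu\nu}$
on edges, and set $B_{\mu\nu}=0$ otherwise. Then
$f_{\mu\nu}=B_{\mu\nu}\varphi_\mu$ for $\mu\ne\nu$ in $S$.

For $\nu\in S\setminus\{\mu\}$, the $\nu$ component of
$Y_\mu'=\varphi_\mu w$ reads $B_{\mu\nu}\varphi_\mu'=w_\nu\varphi_\mu$. Taking
$\nu$ adjacent to $\mu$ gives $\varphi_\mu'=k_\mu\varphi_\mu$ with $k_\mu$
constant. It follows that $k_\mu B_{\mu\nu}=w_\nu$ for all
$\nu\in S\setminus\{\mu\}$. For an active $\nu\notin S$ we have
$f_{\mu\nu}=0$, whence $w_\nu=0$.
\end{proof}

\subsection{The general solution}

\begin{theorem}[Classification]\label{th:main}
Let $h$ be a principal tensor with torsion in dimension $D=2n+\eps\ge4$.
Near every point there are coordinates $(x_\mu,\psi_\nu)$, $\nu\in I$, in
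which
\begin{equation}\label{eq:general}
 g^{-1}=\sum_\mu\frac{r_\mu^2\,\pd_{x_\mu}^2+Y_\mu^2}{|U_\mu|}
 +\eps\,\frac{\pd_{\psi_0}^2}{u_0^2},\qquad
 e_\mu=\frac{r_\mu}{u_\mu}\,\pd_{x_\mu},\qquad \hat e_\mu=\frac{Y_\mu}{u_\mu},
\end{equation}
with $r_\mu$ and $Y_\mu$ as follows. The set $I$ is partitioned into toric
indices (including $0$ when $\eps=1$), free indices, and clusters $S$ of two
kinds. Let $\zz$ be the constant span of the toric $\pd_{\psi_\nu}$, and let
$v_\mu$ denote functions with values in $\zz$.
\begin{itemize}
\item[(T)] For a toric index, $Y_\mu=v_\mu(x_\mu)$.
\item[(F)] For a free index,
 $Y_\mu=\alpha_\mu(x_\mu,\psi_\mu)\,\pd_{\psi_\mu}+v_\mu(x_\mu,\psi_\mu)$.
\item[(H)] A \emph{Heisenberg cluster} $S$ has a vector $0\ne w\in\zz$ and a
 constant symmetric matrix $B$ with zero diagonal, and for $\mu\in S$
 \[
  Y_\mu=\alpha_\mu(x_\mu)\,\pd_{\psi_\mu}
  +\beta_\mu(x_\mu)\Big(\psi_\mu w+\sum_{\nu\in S}B_{\mu\nu}\pd_{\psi_\nu}\Big)
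  +v_\mu(x_\mu).
 \]
\item[(A)] For $\mu$ in an \emph{affine cluster} $S$,
 \[
  Y_\mu=\alpha_\mu(x_\mu)\,\pd_{\psi_\mu}
  +\beta_\mu(x_\mu)\,e^{\psi_\mu}\sum_{\nu\in S}\pd_{\psi_\nu}+v_\mu(x_\mu).
 \]
\end{itemize}
In case (F), $r_\mu=r_\mu(x_\mu,\psi_\mu)$. In the other cases,
$r_\mu=r_\mu(x_\mu)$.

Conversely, take any such smooth data with $r_\mu>0$. Wherever the $x_\mu$ are
positive and distinct and the fields $Y_\nu$, $\nu\in I$, are linearly
independent (with $Y_0=\pd_{\psi_0}$), the form
$h=\sum_\mu x_\mu e^\mu\wedge\hat e^\mu$ is a principal tensor
for~\eqref{eq:general} with the torsion~\eqref{eq:torsion}.
\end{theorem}
\begin{proof}
We use an adapted chart for the frame of Theorem~\ref{th:frame}. By
Lemma~\ref{lem:graph}, no arrow leads from a toric index to an active one,
which gives (T). The isolated vertices of the graph give (F). Let $S$ be a
cluster and $\mu\in S$. Integrating $Y_\mu'=\varphi_\mu w$ and
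using~\eqref{eq:cluster}, we obtain
\begin{equation}\label{eq:integrated}
 Y_\mu=\alpha_\mu(x_\mu)\pd_{\psi_\mu}+v_\mu(x_\mu)+\beta_\mu(x_\mu)\times
 \begin{cases}
  k_\mu^{-1}e^{k_\mu\psi_\mu}\,w & (k_\mu\ne0),\\
  \psi_\mu w+\sum_{\nu\in S}B_{\mu\nu}\pd_{\psi_\nu} & (k_\mu=0).
 \end{cases}
\end{equation}
If $w\in\zz$, then all $k_\mu$ vanish, because every vertex has a neighbour.
This is (H).

Otherwise fix $\nu\in S$ with $w_\nu\ne0$. For the rest of this case $\mu$
runs over $S\setminus\{\nu\}$. By~\eqref{eq:cluster}, $k_\mu\ne0$,
$B_{\mu\nu}=w_\nu/k_\mu$ and $k_\mu w_\mu=k_\nu w_\nu$. Replace each toric
coordinate $\psi_\rho$ by $\psi_\rho-w_\rho\psi_\nu/w_\nu$. This removes the
toric part of $w$, and its only other effect is to change $v_\nu$. Next
replace $\psi_\mu$ by $k_\mu\psi_\mu$.

If $k_\nu\ne0$, replace also $\psi_\nu$ by $k_\nu\psi_\nu$. Then $w$ becomes a
multiple of $\sum_{\rho\in S}\pd_{\psi_\rho}$, and we have (A).

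If $k_\nu=0$, then $w=w_\nu\pd_{\psi_\nu}$. Apart from the terms $v$, the
field $Y_\mu$ is a combination of $\pd_{\psi_\mu}$ and
$e^{\psi_\mu}\pd_{\psi_\nu}$ with coefficients depending on $x_\mu$.
Similarly $Y_\nu$ is a combination of $\pd_{\psi_\nu}$ and
$(\psi_\nu-1)\pd_{\psi_\nu}+\sum_\mu\pd_{\psi_\mu}$. Near $\psi_\nu=0$ put
\[
 \tilde\psi_\nu=-\log(1-\psi_\nu),\qquad
 \tilde\psi_\mu=\psi_\mu-\log(1-\psi_\nu),\qquad
 \Sigma=\sum_{\rho\in S}\pd_{\tilde\psi_\rho}.
\]
The four fields become $\pd_{\tilde\psi_\mu}$, $e^{\tilde\psi_\mu}\Sigma$,
$e^{\tilde\psi_\nu}\Sigma$ and $-\pd_{\tilde\psi_\nu}$, so we again have (A).
None of these changes affects the fields with indices outside $S$.

For the converse, by Theorem~\ref{th:frame} it suffices to check that
$E_\mu=r_\mu\pd_{x_\mu}$ and $Y_\nu$ form a commuting frame. Fields with
different indices act trivially on each other's coefficients, except for
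$Y_\mu$ and $Y_\nu$ in one cluster. Their bracket is
$\beta_\mu\beta_\nu(B_{\mu\nu}-B_{\nu\mu})w=0$ in case (H). In case (A) it is
$\beta_\mu\beta_\nu[e^{\psi_\mu}\Sigma,e^{\psi_\nu}\Sigma]=0$, where now
$\Sigma=\sum_{\rho\in S}\pd_{\psi_\rho}$.
\end{proof}

\subsection{Killing vectors}

\begin{proposition}\label{prop:killing}
On an adapted chart, the vector fields that preserve $g$ and $h$ are exactly
the elements of $\zz$.
\end{proposition}
\begin{proof}
A vector field preserves $g$ and $h$ if and only if it annihilates the
$x_\mu$ and commutes with the frame. Such a field commutes with all
$\pd_{x_\mu}$, and on $x=x^\circ$ with all $\pd_{\psi_\nu}$. So it equals
$\sum_\nu z_\nu\pd_{\psi_\nu}$ with constant $z_\nu$. The remaining conditions
are $z_\mu r_\mu'=0$ and $z_\mu Y_\mu'=0$.
\end{proof}

When all indices are toric, \eqref{eq:general} is a separable metric of the
kind studied in~\cite{BF}, with $n+\eps$ commuting Killing vectors.

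\begin{remark}
Neither kind of cluster can be omitted. Take $\eps=0$ and a single affine
cluster with $\alpha_\mu=1$, $\beta_\mu=x_\mu$. The metric is
\[
 g=\sum_\mu|U_\mu|\bigg[\frac{\dd x_\mu^2}{r_\mu(x_\mu)^2}
 +\bigg(\dd\psi_\mu-\frac{\sum_\nu x_\nu e^{\psi_\nu}\dd\psi_\nu}
 {1+\sum_\nu x_\nu e^{\psi_\nu}}\bigg)^{2}\bigg].
\]
A field preserving $g$ and $h$ must commute with all $\pd_{\psi_\mu}$ and all
$e^{\psi_\mu}\Sigma$, so it vanishes. For a Heisenberg example take $D=5$,
$x_1x_2\ne1$, and
\[
 Y_1=\pd_{\psi_1}+x_1(\pd_{\psi_2}+\psi_1\pd_{\psi_0}),\qquad
 Y_2=\pd_{\psi_2}+x_2(\pd_{\psi_1}+\psi_2\pd_{\psi_0}).
\]
In both examples $M_{\mu\nu}\ne0$ for $\mu\ne\nu$, so no index is free in any
chart. The fields $Y_\mu$ and $[\pd_{x_\mu},Y_\mu]$ are determined by $g$ and
$h$. On a level set of $x$ they generate the affine algebra of the line in the
first example and the Heisenberg algebra in the second. Among the types (T),
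(H) and (A), the former algebra occurs only for (A) and the latter only for
(H).
\end{remark}

\section{Torsion with $\dd T$ of totally zero weight}\label{sec:flux}

In string backgrounds $T$ is the $3$-form flux. Its Bianchi identity makes
$\dd T$ either zero or a multiple of $F\wedge F$ for a gauge field strength
$F$. If $F$ commutes with $h$, as it does in~\cite{Chow,HKWY10}, then $\dd T$
has totally zero weight. We now find all solutions with this property.

In this section $\eps=0$ and $n\ge3$. Put $X_\mu=s_\mu r_\mu^2$ and
$V_\mu=s_\mu r_\mu Y_\mu$. Then $g^{-1}$ has the form~\eqref{eq:inverse} and
$\xi=[V]$. The fields $E_\mu,V_\mu$ again form a commuting frame, and we use a
chart adapted to it. Let $\dd y_\mu,\vartheta^\mu$ be the coframe dual to
$\pd_\mu,V_\mu$.

\begin{lemma}\label{lem:dT}
The form $\dd T$ has totally zero weight if and only if there are functions
$F_\mu,\gamma_\mu$ with
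\begin{equation}\label{eq:flux}
 \pd_\mu V_\mu=\pd_zP_V(y_\mu)+F_\mu[V]+\gamma_\mu V_\mu .
\end{equation}
In that case $T=-\mathcal F\wedge\xi^\flat$, where
$\mathcal F=\sum_\mu F_\mu\,\dd y_\mu\wedge\vartheta^\mu$.
\end{lemma}
\begin{proof}
The $4$-forms of totally zero weight are those that are supported on pairs of
complete blocks. By~\eqref{eq:jacobi} and~\eqref{eq:torsion}, the only other
frame components of $\dd T$ that can be non-zero are, for distinct
$\mu,\nu,\rho$,
\[
 \dd T(E_\rho,E_\mu,Y_\mu,Y_\nu)=E_\rho t_{\mu\nu}+M_{\mu\rho}t_{\rho\nu}
 =\frac{2x_\rho}{y_\rho-y_\nu}\,(r_\rho t_{\mu\nu}-r_\nu t_{\mu\rho}).
\]
The last step uses~\eqref{eq:du}, \eqref{eq:jacobi} and the identity
\begin{equation}\label{eq:barjacobi}
 E_\rho\bar M_{\mu\nu}=-\bar M_{\mu\rho}\bar M_{\rho\nu},
\end{equation}
which also follows from~\eqref{eq:du}. So the condition is that
$t_{\mu\nu}=-2s_\mu x_\mu F_\mu r_\nu$ for some functions $F_\mu$, and this is
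the stated form of $T$. Finally, modulo $V_\mu$,
\begin{equation}\label{eq:modV}
 \pd_\mu V_\mu\equiv\sum_{\nu\ne\mu}\frac{s_\mu M_{\mu\nu}}{2x_\mu}Y_\nu
 =\sum_{\nu\ne\mu}\frac{M_{\mu\nu}}{\bar M_{\mu\nu}}\,\pd_zL_\nu(y_\mu)V_\nu
 \equiv\pd_zP_V(y_\mu)-\sum_{\nu\ne\mu}\frac{s_\mu t_{\mu\nu}}{2x_\mu r_\nu}\frac{V_\nu}{U_\nu},
\end{equation}
which turns the condition into~\eqref{eq:flux}.
\end{proof}

\begin{lemma}\label{lem:compat}
Let $E_\mu,V_\mu$ be any commuting frame that satisfies~\eqref{eq:flux}. For
$\nu\ne\mu$ put
$\kappa_{\mu\nu}=U_\nu^{-1}\big(F_\mu+U_\mu/(y_\mu-y_\nu)\big)$. Then
\begin{equation}\label{eq:compat}
 \pd_\mu P_V(z)=L_\mu(z)\big(F_\mu[V]+\gamma_\mu V_\mu\big),\qquad
 \kappa_{\mu\nu}\gamma_\nu=0,\qquad \pd_\nu F_\mu=-\kappa_{\mu\nu}F_\nu .
\end{equation}
If all $F_\mu$ vanish, then $V_\mu=\sum_{j=0}^{n-1}(-y_\mu)^{n-1-j}\pd_{\phi_j}$
for linear combinations $\phi_j$ of the adapted coordinates $\psi_\nu$.
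\end{lemma}
\begin{proof}
The first relation is~\eqref{eq:interp}. Using it, apply $\pd_\nu$
to~\eqref{eq:flux}:
\[
 0=\kappa_{\mu\nu}\gamma_\nu V_\nu+(\pd_\nu\gamma_\mu)V_\mu
 +(\pd_\nu F_\mu+\kappa_{\mu\nu}F_\nu)[V].
\]
The three vectors are independent because $n\ge3$, which gives the other two
relations. If all $F_\mu$ vanish, then $\kappa_{\mu\nu}\ne0$, so all
$\gamma_\nu$ vanish and $P_V$ equals its value $P^\circ$ at $x^\circ$. The
coefficients of $P^\circ$ form a constant basis of the span of the
$\pd_{\psi_\nu}$.
\end{proof}

\begin{theorem}[Totally zero weight flux]\label{th:flux}
Let $D=2n\ge6$ and let $\dd T$ have totally zero weight. Near every point of
an open dense set, the metric has the form~\eqref{eq:inverse} with one of the
following choices, where $Q(z)=\sum_{j=1}^{n-1}(-z)^{n-1-j}\pd_{\phi_j}$.
\begin{itemize}
\item[(I)] $V_\mu=Q(y_\mu)+N_\mu(x_\mu)\,\pd_{\phi_0}$ and $X_\mu=X_\mu(x_\mu)$
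 for all $\mu$.
\item[(II)] After relabelling, $V_\nu=Q(y_\nu)$ and $X_\nu=X_\nu(x_\nu)$ for
 $\nu\ge2$, while
 \[
  V_1=Q(y_1)+N\Big(\pd_{\phi_0}+\sum_{j=1}^{n-1}A_j\pd_{\phi_j}\Big),\qquad
  \pd_1A_j=\eta\,(-y_1)^{n-1-j},
 \]
 where $X_1,N,A_j,\eta$ are functions of $(x_1,\phi_0)$.
\end{itemize}
Conversely, $\dd T$ has totally zero weight in both families. If $\dd T=0$,
then near every point of an open dense set either $T=0$ or
$\dd\xi^\flat=0$.
\end{theorem}
\begin{proof}
For each $\mu$, at most one of the $\kappa_{\mu\nu}$ vanishes at a given
point. At the base point $p$ of the chart, $\kappa_{\mu\nu}=\pd_\mu f_{\mu\nu}$,
so $\kappa_{\mu\nu}(p)\ne0$ implies $\mu\to\nu$. The points $p$ in the
following two cases form an open dense set.

\emph{Case I: for each $\nu$ there is a $\mu$ with $\kappa_{\mu\nu}(p)\ne0$.}
Near $p$ all $\gamma_\nu$ vanish. By~\eqref{eq:compat}, $[V]$ stays
proportional to its value $\zeta=\sum_\nu\pd_{\psi_\nu}/U_\nu^\circ$ at
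$x^\circ$, and $P_V-P^\circ$ is a multiple of $\zeta$. Therefore
$V_\mu=P^\circ(y_\mu)+\tilde N_\mu(x_\mu,\psi_\mu)\zeta$. For distinct
$\mu,\nu,\rho$ it follows that
\begin{equation}\label{eq:difference}
 U_\nu^\circ f_{\mu\nu}-U_\rho^\circ f_{\mu\rho}
 =(y_\rho^\circ-y_\nu^\circ)\prod_{\sigma\ne\nu,\rho}(y_\sigma^\circ-y_\mu)\not\equiv0 .
\end{equation}
Suppose that $\mu$ is active. There is an arrow $\nu\to\mu$, so $\mu$ and
$\nu$ lie in a cluster $S$, for which we may take $w=\zeta$.
By~\eqref{eq:difference}, a third index $\rho$ has an arrow to $\mu$ or to
$\nu$, so $\rho\in S$. Now~\eqref{eq:cluster} and~\eqref{eq:difference} show
that $\varphi_\mu$ is independent of $\psi_\mu$, that is, $k_\mu=0$. This
contradicts $k_\mu B_{\mu\nu}=w_\nu\ne0$. Hence all indices are toric. Taking
the coefficients of $P^\circ$ as coordinate vectors gives (I).

\emph{Case II: after relabelling, $\kappa_{\nu1}\equiv0$ near $p$ for all
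$\nu\ge2$.} For distinct $\mu,\nu\ge2$ we then have $\kappa_{\mu\nu}\ne0$.
Hence $\gamma_\nu=0$ and $r_\nu'=0$ for $\nu\ge2$. Put $\Xi=U_1[V]$ and
$Q=P_V-L_1\Xi$. This polynomial has degree at most $n-2$. For $\nu\ge2$ it
satisfies $Q(y_\nu)=V_\nu$, and equation~\eqref{eq:flux} becomes
$\pd_zQ(y_\nu)=\pd_\nu V_\nu$. So each $\pd_\mu Q$ vanishes at
$y_2,\dots,y_n$, and $Q$ is independent of $x$. Its coefficients are a
constant basis $\pd_{\phi_j}$ of the span of $\pd_{\psi_2},\dots,\pd_{\psi_n}$.
We put $\phi_0=\psi_1$. Then $V_1=Q(y_1)+\Xi$, and equation~\eqref{eq:flux}
for $\mu=1$ says that $\pd_1\Xi$ lies in the span of $\Xi$ and $Q(y_1)$. This
is (II).

Conversely, in (I) both $[V]$ and $\pd_\mu V_\mu-\pd_zP_V(y_\mu)$ are
multiples of $\pd_{\phi_0}$. In (II) we have $P_V=Q+L_1\Xi$ and $[V]=\Xi/U_1$,
where $\Xi=V_1-Q(y_1)$. So~\eqref{eq:flux} holds in both families.

It remains to treat closed torsion. For $\nu\ne\mu$ we have $V_\nu F_\mu=0$,
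since $Y_\nu$ annihilates $t_{\mu\rho}/r_\rho$ for a third index $\rho$.
Together with the last relation in~\eqref{eq:compat}, this gives
$\dd\mathcal F=0$. The form $\dd\xi^\flat$ vanishes on fields from different
blocks, so $\dd\xi^\flat=\sum_\mu H_\mu\,\dd y_\mu\wedge\vartheta^\mu$. Thus
$\dd T=0$ means $F_\mu H_\nu+F_\nu H_\mu=0$ for $\mu\ne\nu$. Where no $F_\mu$
vanishes, this forces all $H_\mu$ to vanish, because $n\ge3$. If one $F_\mu$
vanishes on an open set, then $\kappa_{\mu\nu}\ne0$ there,
and~\eqref{eq:compat} makes every $F_\nu$ vanish.
\end{proof}

\begin{remark}
Family (I) is the off-shell form of the charged Kerr-NUT metrics
of~\cite{Chow,HKWY10}, for which $N_\mu-(-y_\mu)^{n-1}$ is a constant multiple
of $x_\mu$. Within (I), $\dd\xi^\flat=0$ means that $\xi^\flat$ is a constant
combination of the $\dd\phi_j$. Since $\xi^\flat(V_\mu)=X_\mu$, a linear change
of $\phi_0$ then gives $N_\mu=X_\mu$.
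\end{remark}

\section{The Einstein condition}\label{sec:einstein}

We now allow both parities and assume nothing about $T$. Only the Levi-Civita
connection is used in this section. For different blocks put
\[
 \ell_{\mu\nu}=e_\nu\log u_\mu=\frac{x_\nu q_\nu}{y_\nu-y_\mu}\quad(\mu\in I),\qquad
 \sigma_{\mu\nu}=\tfrac12g([e_\mu,\hat e_\mu],\hat e_\nu)
 =\frac{u_\nu M_{\mu\nu}}{2u_\mu^2}\quad(\nu\in I),
\]
and $\sigma_{0\nu}=0$. Let $d_\rho\in\{1,2\}$ be the dimension of the block
$\rho$.

\subsection{Components of the Ricci tensor with non-zero weight}

\begin{lemma}\label{lem:ricci}
For $\mu\ne\nu$,
\begin{align}
 \Ric(e_\mu,e_\nu)&=6(\ell_{\mu\nu}\ell_{\nu\mu}-\sigma_{\mu\nu}\sigma_{\nu\mu}),\label{eq:R1}\\
 \Ric(\hat e_\mu,\hat e_\nu)&=(e_\mu+3\ell_{\nu\mu})\sigma_{\mu\nu}
  +(e_\nu+3\ell_{\mu\nu})\sigma_{\nu\mu}\notag\\
 &\quad+\sum_{\rho\in I\setminus\{\mu,\nu\}}d_\rho
  (\sigma_{\mu\nu}\ell_{\rho\mu}+\sigma_{\nu\mu}\ell_{\rho\nu}+\sigma_{\rho\mu}\sigma_{\rho\nu}).
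  \label{eq:R2}
\end{align}
In odd dimensions we also have
\begin{equation}\label{eq:R3}
 \Ric(\hat e_\mu,\hat e_0)=(e_\mu+2\ell_{0\mu})\sigma_{\mu0}
 +2\sum_{\rho\ne\mu}(\sigma_{\mu0}\ell_{\rho\mu}+\sigma_{\rho\mu}\sigma_{\rho0}).
\end{equation}
\end{lemma}
\begin{proof}
By the Koszul formula and~\eqref{eq:mm}, for $a,b$ in different blocks,
\[
 \nabla_{m_a}m_b=\omega_{ba}m_b+p_{ab}m_a,\qquad
 \omega_{ab}=\tfrac12C_{-a,a,b},\qquad p_{ab}=m_b\log u_a+\omega_{ab}.
\]
Explicitly, $\sqrt2\,\omega_{ab}=-\operatorname{sgn}(ab)\,\sigma_{|a||b|}$ for
$b\ne0$, and $\omega_{a0}=-\ii\operatorname{sgn}(a)\,\sigma_{|a|0}$. For
$c=\pm\nu$ we have $\nabla_{m_c}m_c=\omega_{cc}m_c$, where
$\sqrt2\,u_\nu\omega_{cc}=E_\nu\log u_\nu-M_{\nu\nu}\mp\ii K_\nu$.

Let $R_{abc}$ be the $m_a$ component of
$([\nabla_{m_a},\nabla_{m_b}]-\nabla_{[m_a,m_b]})m_c$, so that
$\Ric(m_b,m_c)=\sum_aR_{abc}$. Take $b,c$ in different blocks. The terms $a=b$
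and $a=-c$ vanish, and $R_{-b,b,c}=R_{bcb}$ by pair symmetry. The formulas
above give
\begin{align*}
 R_{abc}&=-m_b(p_{ac})+(\omega_{cb}-p_{ab})p_{ac}+p_{bc}p_{ab}
 &&(a\text{ in a third block}),\\
 R_{cbc}&=u_b^{-1}m_c(u_b\omega_{cb})-u_c^{-1}m_b(u_c\omega_{cc})+p_{bc}p_{cb}
 &&(c\ne0).
\end{align*}
From~\eqref{eq:du} and~\eqref{eq:jacobi} we have, for distinct indices,
\begin{gather*}
 e_\mu\ell_{\rho\nu}=-\ell_{\nu\mu}\ell_{\rho\nu},\qquad
 \ell_{\nu\mu}\ell_{\rho\nu}+\ell_{\mu\nu}\ell_{\rho\mu}=\ell_{\rho\mu}\ell_{\rho\nu},\\
 u_\nu^{-1}e_\mu(M_{\nu\nu}-E_\nu\log u_\nu)
 =2\ell_{\mu\nu}\ell_{\nu\mu}-4\sigma_{\mu\nu}\sigma_{\nu\mu}.
\end{gather*}
For $|b|=\mu$, $|c|=\nu$ and $\varsigma=\operatorname{sgn}(bc)$ it follows that
\begin{align*}
 2\operatorname{Re}\sum_{|a|=\rho}R_{abc}&=-\varsigma\,d_\rho
 (\sigma_{\mu\nu}\ell_{\rho\mu}+\sigma_{\nu\mu}\ell_{\rho\nu}+\sigma_{\rho\mu}\sigma_{\rho\nu}),\\
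 2\operatorname{Re}R_{cbc}&=3(\ell_{\mu\nu}\ell_{\nu\mu}-\sigma_{\mu\nu}\sigma_{\nu\mu})
 -\varsigma\,(e_\nu\sigma_{\nu\mu}+2\ell_{\mu\nu}\sigma_{\nu\mu}+\ell_{\nu\mu}\sigma_{\mu\nu}).
\end{align*}
Since
$2\operatorname{Re}\Ric(m_b,m_c)=\Ric(e_\mu,e_\nu)-\varsigma\,\Ric(\hat e_\mu,\hat e_\nu)$,
summing gives~\eqref{eq:R1} and~\eqref{eq:R2}. Finally,
$\Ric(\hat e_\mu,\hat e_0)=-\sqrt2\operatorname{Im}\Ric(m_\mu,m_0)$. Here
$R_{\mu0\mu}$ contributes the first term of~\eqref{eq:R3}, and the third
blocks contribute the sum.
\end{proof}

\subsection{Solution of the constraints}

\begin{theorem}[Einstein metrics]\label{th:einstein}
Let $g$ be an Einstein metric of dimension $D\ge6$ that has a principal tensor
with torsion. Then $g$ is locally either a Kerr-NUT-(A)dS
metric~\eqref{eq:inverse}, \eqref{eq:KN}, possibly after a redefinition of the
$x_\mu$, or else $D=2n$ and $g$ is an orthotoric K\"ahler metric,
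\begin{equation}\label{eq:orthotoric}
 g^{-1}=\sum_\mu\frac1{U_\mu}\bigg[\Theta_\mu(y_\mu)\,\pd_\mu^2
 +\frac1{\Theta_\mu(y_\mu)}\Big(\sum_{j=0}^{n-1}(-y_\mu)^{n-1-j}\pd_{\phi_j}\Big)^2\bigg].
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: equation~\eqref{eq:R1}.} Put
$\lambda_{\mu\nu}=M_{\mu\nu}/\bar M_{\mu\nu}$, so that
$\sigma_{\mu\nu}=\lambda_{\mu\nu}x_\mu q_\nu/(y_\mu-y_\nu)$. The vanishing
of~\eqref{eq:R1} says that $\lambda_{\mu\nu}\lambda_{\nu\mu}=1$. In particular
$M_{\mu\nu}\ne0$, so $K_\nu=0$ by~\eqref{eq:jacobi}, and $r_\nu=r_\nu(x_\nu)$.
Every $Y_\rho$, $\rho\in I$, annihilates $\lambda_{\mu\nu}$ or
$\lambda_{\nu\mu}$, hence both. So the $\lambda_{\mu\nu}$ depend only on $x$.

For distinct $\mu,\nu,\rho$ set
\[
 \Lambda=\lambda_{\mu\rho}\lambda_{\rho\nu}\lambda_{\nu\mu},\qquad
 \Omega=\frac{\bar M_{\mu\rho}\bar M_{\rho\nu}}{\bar M_{\mu\nu}}
 =\frac{2x_\rho r_\rho(y_\mu-y_\nu)}{(y_\mu-y_\rho)(y_\rho-y_\nu)}\ne0 .
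\]
By~\eqref{eq:jacobi} and~\eqref{eq:barjacobi},
\[
 E_\rho\log|\lambda_{\mu\nu}|=\Omega(1-\Lambda),\qquad
 E_\rho\log|\lambda_{\nu\mu}|=-\Omega(1-\Lambda^{-1}).
\]
The sum vanishes, so $\Lambda=\pm1$ is constant. Now $E_\rho$ annihilates
$M_{\mu\rho}/M_{\nu\rho}$ by~\eqref{eq:jacobi}, and it annihilates
$\bar M_{\mu\rho}/\bar M_{\nu\rho}$ by inspection. It therefore annihilates
$\lambda_{\mu\nu}=\Lambda^{-1}\lambda_{\mu\rho}/\lambda_{\nu\rho}$, and so
$\Lambda=1$. Thus $\lambda_{\mu\nu}$ depends only on $x_\mu,x_\nu$, and
$\lambda_{\mu\rho}\lambda_{\rho\nu}=\lambda_{\mu\nu}$. As $n\ge3$, it follows
that
\[
 \lambda_{\mu\nu}=\chi_\mu(x_\mu)/\chi_\nu(x_\nu).
\]
Reversing $Y_\mu$ gives another commuting frame with the same metric, so we may
assume that $\chi_\mu>0$.

Put $X_\mu=s_\mu r_\mu^2$ and $W_\mu=s_\mu r_\mu Y_\mu/\chi_\mu$, and use a
chart adapted to the commuting frame with $W_\mu$ in place of $Y_\mu$. In odd
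dimensions, dropping $\psi_0$ leaves a commuting frame in dimension $2n$.
By~\eqref{eq:modV} this frame satisfies~\eqref{eq:flux} with $F_\mu=0$. Hence
Lemma~\ref{lem:compat} gives
\begin{equation}\label{eq:W}
 W_\mu=\sum_{j=0}^{n-1}(-y_\mu)^{n-1-j}\pd_{\phi_j}+\eps\,N_\mu\pd_{\psi_0}.
\end{equation}
In the adapted chart, $f_{\mu\nu}=L_\nu^\circ(y_\mu)$, where $L_\nu^\circ$ is
$L_\nu$ at $x^\circ$. So all arrows among $1,\dots,n$ are present. If one of
these indices were active, they would form a single cluster.
By~\eqref{eq:cluster}, $L_2^\circ$ and $L_3^\circ$ would then be proportional,
which is false. Therefore $N_\mu=N_\mu(y_\mu)$.

\emph{Step 2: equation~\eqref{eq:R2}.} Put $G_\mu=y_\mu\chi_\mu^2$ and
$G_0=0$. Let
\[
 G_{\mu\nu\rho}=\frac{G_\mu}{(y_\mu-y_\nu)(y_\mu-y_\rho)}+\text{cyclic permutations}
\]
be the second divided difference. Substitution in~\eqref{eq:R2} gives
\[
 0=\frac{\chi_\mu\chi_\nu}{q_\mu q_\nu}\,\Ric(\hat e_\mu,\hat e_\nu)
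 =\frac{\pd_\mu G_\mu-\pd_\nu G_\nu}{y_\mu-y_\nu}
 +\sum_{\rho\in I\setminus\{\mu,\nu\}}d_\rho\,G_{\mu\nu\rho}.
\]
For $\rho\ne0$ the variable $y_\rho$ occurs only in $G_{\mu\nu\rho}$, which is
therefore independent of it. This is the leading coefficient of the quadratic
polynomial through the points $(y_\mu,G_\mu)$, $(y_\nu,G_\nu)$,
$(y_\rho,G_\rho)$. So that polynomial does not change with $y_\rho$, nor, by
symmetry, with $y_\mu$ or $y_\nu$. Hence
$G_\mu=g_2y_\mu^2+g_1y_\mu+g_0$ with the same constants for $\mu=1,\dots,n$.
The equation reduces to
\[
 (D-2)g_2-\eps\,\frac{g_0}{y_\mu y_\nu}=0,
\]
so $g_2=0$, and in odd dimensions also $g_0=0$.

\emph{Step 3: even dimensions.} With $\Theta_\mu=4y_\mu X_\mu$ we have
\[
 g^{-1}=\sum_\mu\frac1{U_\mu}\Big(\Theta_\mu\pd_\mu^2
 +\frac{4(g_1y_\mu+g_0)}{\Theta_\mu}\,W_\mu^2\Big).
\]
For $g_1=1$ and $g_0=0$ this is the Kerr-NUT-(A)dS metric. If $g_1\ne0$, we
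reach that case by taking the positive functions $g_1y_\mu+g_0$ as the new
$y_\mu$, multiplying $\Theta_\mu$ by $g_1^{n+1}$, and changing the $\phi_j$
linearly. If $g_1=0$, a rescaling of the $\phi_j$ gives~\eqref{eq:orthotoric}.

\emph{Step 4: odd dimensions.} Now all $\chi_\mu$ equal one constant, which we
normalize to $1$. Put $\Phi=[N]$. By~\eqref{eq:W} and~\eqref{eq:interp},
$M_{\mu0}=2x_\mu u_\mu^2\pd_\mu\Phi$, so $\sigma_{\mu0}=x_\mu u_0\pd_\mu\Phi$.
By~\eqref{eq:EPD},
$\pd_\mu\Phi-\pd_\rho\Phi=(y_\mu-y_\rho)\pd_\mu\pd_\rho\Phi$. Using this, and
the fact that $U_\nu$ is homogeneous of degree $n-1$ in $y$, we can
write~\eqref{eq:R3} as
\[
 0=2q_\mu u_0\,\pd_\mu\Big(n\Phi+\sum_\rho y_\rho\pd_\rho\Phi\Big)
 =2q_\mu u_0\,\pd_\mu\sum_\nu\frac{\pd_\nu(y_\nu N_\nu)}{U_\nu}.
\]
By~\eqref{eq:interp}, the functions $\pd_\nu(y_\nu N_\nu)$ are the values at
$y_\nu$ of one fixed polynomial of degree less than $n$. So
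$N_\nu=\mathsf c_\nu/y_\nu+\Pi(y_\nu)$ with constants $\mathsf c_\nu$ and
$\deg\Pi<n$. We remove $\Pi$ by adding a linear combination of the $\phi_j$ to
$\psi_0$.

It remains to show that the $\mathsf c_\nu$ are equal. The Killing field
$\pd_{\psi_0}$ has length $u_0$. The quotient by it is the even-dimensional
metric~\eqref{eq:inverse}, \eqref{eq:KN}, whose Laplacian acts on functions of
$x$ as $\Delta=\sum_\mu U_\mu^{-1}\pd_{x_\mu}X_\mu\pd_{x_\mu}$. The standard
Kaluza-Klein formula gives
\[
 \Ric(\hat e_0,\hat e_0)=2\sum_\mu\sigma_{\mu0}^2-\frac{\Delta u_0}{u_0}
 =2u_0^2\sum_\mu y_\mu(\pd_\mu\Phi)^2-\sum_\mu\frac{\pd_{x_\mu}X_\mu}{x_\mu U_\mu}.
\]
The left-hand side is constant. By~\eqref{eq:EPD}, the rational function
$\Psi=u_0^2\sum_\rho y_\rho(\pd_\rho\Phi)^2$ of $y$ must satisfy
$\pd_\mu\pd_\nu\big((y_\mu-y_\nu)\Psi\big)=0$ on an open set, hence
identically. If $\mathsf c_\mu\ne\mathsf c_\nu$, then $\Phi$ has a simple pole
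along $y_\mu=y_\nu$, and $\Psi$ has a pole of order four. In that case
$\pd_\mu\pd_\nu\big((y_\mu-y_\nu)\Psi\big)$ has a pole of order five, a
contradiction. So the $\mathsf c_\nu$ are equal, and~\eqref{eq:W}
is~\eqref{eq:KN}.
\end{proof}

\begin{remark}
Both alternatives occur. After a shift that makes the $y_\mu$ positive,
\eqref{eq:orthotoric} is a solution of Theorem~\ref{th:main} with toric indices
only. The functions $X_\mu$ and $\Theta_\mu$ for which the two metrics are
Einstein are given in~\cite{HHOY} and~\cite{ACG}. For toric solutions, the
vanishing of~\eqref{eq:R1} is the classical Robertson condition of separation
theory, and the quadratic $G_\mu$ met in Step~2 correspond to the ansatz for
the Wahlquist metrics of~\cite{HHRY}.
\end{remark}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{th:main} solves the local classification problem for principal
tensors with torsion in Euclidean signature. Without further conditions the
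class is much larger than the Kerr-NUT-(A)dS family, and some of its members
have no Killing vector that preserves $h$. Theorems~\ref{th:flux}
and~\ref{th:einstein} show that little of this freedom survives the Bianchi
identity of the flux or the Einstein condition. We end with the questions that
these results do not answer.

\paragraph{The remaining dimensions.}
The classification holds for all $D\ge4$, but both uniqueness theorems use
three different $2$-dimensional blocks, so they do not cover $D=4,5$. We have
proved Theorem~\ref{th:flux} only in even dimensions. In odd dimensions the
free function $q_0$ enters $\dd T$ and needs a separate analysis.

\paragraph{Field equations with matter.}
Theorem~\ref{th:flux} confines the relevant string backgrounds to the families
(I) and (II). We have not imposed the other field equations on them. It would
be interesting to know whether (II) contains solutions that depend on $\phi_0$
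in an essential way.

\paragraph{Other signatures.}
The integration in Section~\ref{sec:integration} uses only the commutation
relations and not the metric. It can therefore be applied in any signature
once a real commuting frame has been found. Eigenvalues with null gradient,
which already give new metrics without torsion~\cite{FKKnull}, are outside the
scope of Section~\ref{sec:weights}.

\end{document}
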